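# Classifying Ways of Tolerating Gaps in Approval Ballots: The (2,1)-Consecutive-Ones Problem Is NP-Complete

Claude

*Autonomous unpublished manuscript*

**Abstract.** Whether candidates can be ordered so that every voter approves an interval is the consecutive ones problem, which is solvable in linear time. A minimal relaxation lets each voter skip one candidate. This is the (2,1) case of the gapped consecutive ones problem of Chauve, Maňuch, and Patterson (2009), and it is the only case whose complexity was left open. We prove that it is NP-complete, even if all voters but one approve exactly two candidates. We then study arbitrary sets of permitted approval patterns axiomatically. Among those satisfying three basic axioms and a cloning axiom, exactly two are tractable unless P = NP: permitting only intervals, and permitting everything. For all the others, we determine the ballot sizes at which hardness begins. We also show that the per-voter versions of four known axis rules are NP-complete for every positive budget.

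## 1 Introduction

This paper asks how much error the consecutive ones property can absorb before it becomes hard to recognize. We describe a 0/1 matrix in voting terms: columns are *candidates*, and each row is the *ballot* of a voter who approves some of them. The matrix has the consecutive ones property (C1P) if some ordering of the candidates, called an *axis*, makes every ballot an interval. Data rarely fit this well, and in several applications it is natural to allow each row a small error.

- *Political axes.* A voter may approve a stretch of the left–right spectrum except for one candidate she has never heard of.
- *Genome reconstruction.* Rows are groups of markers believed to have been contiguous in an ancestral genome. A misplaced marker may interrupt a group.
- *Scheduling.* An organizer may promise every attendee that their chosen talks will be interrupted by at most one other talk.

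Chauve, Maňuch, and Patterson (2009) formalized this as the **$(k,\delta)$-C1P problem**. It asks for an axis on which each ballot forms at most $k$ blocks, with at most $\delta$ candidates between neighboring blocks. The problem is NP-complete for all $k\ge2$ and $\delta\ge1$ with $(k,\delta)\ne(2,1)$ (Maňuch, Patterson, and Chauve, 2012). These authors left open the case $(2,1)$, in which each voter may skip a single candidate. To our knowledge it has remained open since.

We settle this case, and we show that its hardness is part of a general phenomenon. Our framework for the general result comes from Delemazure, Dong, Peters, and Tydrichová (2024), who compare objective functions for choosing an axis. They view an objective as a function of the 0/1 pattern that a ballot leaves on the axis, and they constrain it by axioms, most importantly about cloning candidates. In their proofs, small ballots freeze parts of the axis so that one further ballot tests a single pattern. We use the same axiomatic viewpoint to classify computational hardness, and our reductions also freeze parts of the axis with small ballots. Our results are as follows.

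- *One skipped candidate is hard.* The $(2,1)$-C1P problem is NP-complete, even if only one ballot has more than two members (Theorem 1 and Corollary 1). Without that ballot, the problem is polynomial.
- *A dichotomy.* A set of permitted patterns that satisfies our axioms gives an NP-hard problem unless it permits only intervals or permits everything (Theorem 3).
- *Per-voter budgets.* For the Ballot Completion, Minimum Swaps, Forbidden Triples, and Minimum Flips costs, and for every fixed $s\ge1$, it is NP-complete to decide whether some axis costs each voter at most $s$ (Corollary 2).

## 2 Related Work

The C1P can be tested in linear time (Booth and Lueker, 1976); see Dom (2009) for a survey and Elkind and Lackner (2015) for its role in approval voting. Goldberg, Golumbic, Kaplan, and Shamir (1995) proved NP-completeness when $k\ge2$ blocks and gaps of any length are allowed. Maňuch and Patterson (2011) showed that this holds for rows with at most $k+1$ ones. For bounded gaps and bounded row size, Chauve et al. (2009) gave a polynomial algorithm based on the bandwidth algorithm of Saxe (1980). Our dichotomy contains these results and the earlier $(k,\delta)$ hardness results as special cases.

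Our first reduction packs paths between barriers, an idea that goes back to the bandwidth reductions of Garey, Graham, Johnson, and Knuth (1978). The closest earlier result is that of Leung, Vornberger, and Witthoff (1984): bandwidth on a *circle* is NP-complete for every fixed bound of at least two. On a line, fixed bandwidth is polynomial, and disconnected pieces can simply be placed side by side. Our one large ballot removes that option. Our second reduction extends the theorem of Maňuch and Patterson, which they also prove from 3-SAT, to criteria that may tolerate further short gaps.

Delemazure et al. (2024) minimize the *sum* of the voters' costs and do not study per-voter bounds. Our costs, the locality axiom, and the use of cloning as the decisive axiom are adapted from their paper. For ranked ballots, per-voter distances to single-peakedness are studied by Erdélyi, Lackner, and Pfandler (2017).

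## 3 Preliminaries

We write $[n]=\{1,\dots,n\}$ and $\mathbb N=\{0,1,2,\dots\}$.

Let $C$ be a set of $m$ candidates. A *ballot* is a non-empty subset of $C$, and a *profile* is a finite list of ballots. An *axis* $\triangleleft$ is a linear order of $C$. The *distance* between two candidates is the difference of their positions.

The *approval vector* $x_{A,\triangleleft}$ is the 0/1 word whose $i$th letter is 1 exactly if the $i$th candidate belongs to the ballot $A$. The *weight* of a word is its number of 1s. A *gap* is a maximal non-empty run of 0s with a 1 on both sides. A word without gaps is an *interval word*.

The *gap vector* of a word of weight $w$ is $(g_1,\dots,g_{w-1})\in\mathbb N^{w-1}$, where $g_i$ counts the 0s between the $i$th and the $(i+1)$st 1. For instance, $0110010$ has gap vector $(0,2)$. We apply these terms to a ballot on an axis through its approval vector. A set $K\subseteq\mathbb N^{w-1}$ is *downward closed* if decreasing entries of a member always gives a member.

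A *tolerance* is a set $L$ of 0/1 words. An axis is *$L$-consistent* with a profile if the approval vector of every ballot lies in $L$. For fixed $L$, the problem $\mathrm{Axis}(L)$ asks whether a given profile has an $L$-consistent axis. It belongs to NP whenever membership in $L$ can be tested in polynomial time.

## 4 Tolerances

We begin with the family from the introduction. Its parameters may be infinite.

> **Gapped Consecutive Ones.** The tolerance $L_{k,\delta}$ consists of the words with at most $k-1$ gaps, each of length at most $\delta$.

Thus $\mathrm{Axis}(L_{k,\delta})$ is the $(k,\delta)$-C1P problem. Further tolerances arise by bounding the costs of Delemazure et al. (2024). For a 0 in a word, let $\lambda$ and $\rho$ be the numbers of 1s to its left and to its right.

> **Ballot Completion (BC).** The cost is the number of 0s with $\lambda,\rho\ge1$.
>
> **Minimum Swaps (MS).** The cost is the sum of $\min(\lambda,\rho)$ over all 0s.
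>
> **Forbidden Triples (FT).** The cost is the sum of $\lambda\rho$ over all 0s.
>
> **Minimum Flips (MF).** The cost is the Hamming distance to the nearest interval word.

For a *budget* $s\ge1$, we write $\mathrm{BC}_s$, $\mathrm{MS}_s$, $\mathrm{FT}_s$, and $\mathrm{MF}_s$ for the sets of words of cost at most $s$. Note that $\mathrm{BC}_1=L_{2,1}$.

**Example 1.** The profile $(\{a,b\},\{a,c\},\{a,d\},\{a,e\})$ fails the C1P, but the axis $bcade$ is $L_{2,1}$-consistent with it. After adding the ballot $\{a,f\}$, no axis is $L_{2,1}$-consistent, because only four positions lie within distance two of $a$.

## 5 Axiomatic Analysis

Our first three axioms are basic. They say that perfect ballots are permitted, that candidates outside the range of a ballot are irrelevant, and that shrinking a gap or truncating a ballot does no harm.

> **Consistency with linearity.** Every interval word is in $L$.
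>
> **Locality.** For every word $x$, we have $x\in L\iff 0x\in L\iff x0\in L$.
>
> **Monotonicity.** If $x\in L$, then deleting any 0, the first letter, or the last letter of $x$ gives a word in $L$.

We call a tolerance *admissible* if it satisfies these three axioms. The fourth axiom says that a permitted ballot stays permitted when an approved candidate gets a clone placed next to it. It is a one-sided version, for patterns, of resistance to cloning.

> **Clone tolerance.** If $x1y\in L$, then $x11y\in L$.

Two numbers will determine the complexity of a tolerance. Its *gap limit* is $\delta(L)=\sup\{g:10^g1\in L\}$. Its *critical size* $w(L)$ is the least weight of a word outside $L$, or $\infty$ if there is no such word. Table 1 summarizes our examples.

| | $L_{k,\delta}$ with $\delta<\infty$ | $L_{k,\infty}$ with $k<\infty$ | $\mathrm{BC}_s$ | $\mathrm{MS}_s$ | $\mathrm{FT}_s$ | $\mathrm{MF}_s$ |
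|---|---|---|---|---|---|---|
| Admissible | ✓ | ✓ | ✓ | ✓ | ✓ | ✓ |
| Clone tolerance | ✓ | ✓ | ✓ | ✗ | ✗ | ✗ |
| Gap limit | $\delta$ | $\infty$ | $s$ | $s$ | $s$ | $\infty$ |
| Critical size | 2 | $k+1$ | 2 | 2 | 2 | $s+2$ |
| NP-hard by Theorem | 1 | 2 | 1 | 1 | 1 | 2 |

*Table 1: Properties of the tolerances, for $k\ge2$, $\delta\ge1$, and $s\ge1$.*

**Proposition 1.** *All tolerances in Table 1 are admissible. Clone tolerance is satisfied by $L_{k,\delta}$ and $\mathrm{BC}_s$, but not by $\mathrm{MS}_s$, $\mathrm{FT}_s$, and $\mathrm{MF}_s$.*

*Proof.* Interval words have no gaps and cost 0. Outer 0s affect neither gaps nor costs. Deleting a 0 or an end letter never creates or lengthens a gap, and never increases $\lambda$ or $\rho$ for a remaining 0. It does not increase the MF cost either, since we can delete the same position from a nearest interval word. This proves admissibility.

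Doubling a 1 leaves all gaps unchanged, which gives the positive claims about clone tolerance. For the negative claims, note that $10^s1$ has MS and FT cost $s$, while $110^s11$ has cost at least $2s$. Likewise, $10^{s+1}1$ has MF cost 1, while $1^{s+1}0^{s+1}1^{s+1}$ has MF cost $s+1$. ∎

The next lemma collects what our reductions need from the axioms.

**Lemma 1.** *Let $L$ be admissible.*

1. *No word in $L$ has a gap longer than $\delta(L)$, and every word of weight two without such a gap is in $L$.*
2. *For each $w\ge2$, there is a downward closed set $K_w\subseteq\mathbb N^{w-1}$ such that a word of weight $w$ is in $L$ exactly if its gap vector is in $K_w$.*
3. *If $L$ satisfies clone tolerance, $\delta(L)=\infty$, and $w=w(L)<\infty$, then $w\ge3$ and $K_w$ contains every vector with a zero entry.*

*Proof.* (1) If a word in $L$ has a gap of length $g$, deleting letters from both ends gives $10^g1\in L$, so $g\le\delta(L)$. Conversely, if $g\le\delta(L)$, then deleting 0s gives $10^g1\in L$, and locality allows outer 0s to be added.

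(2) By locality, membership depends only on the gap vector. Deleting a 0 decreases any chosen positive entry.

(3) By (1), all words of weight at most two are in $L$, so $w\ge3$. A word of weight $w$ whose gap vector has a zero entry has the form $x11y$. The word $x1y$ has weight $w-1$ and so lies in $L$. Clone tolerance gives $x11y\in L$. ∎

## 6 Complexity Analysis

We first show how to freeze a part of the axis. We then treat finite and infinite gap limits separately, and combine the two cases into a characterization.

### 6.1 Walls

Let $b\ge1$ and $\ell\ge b+2$. A *$(b,\ell)$-wall* is a set of candidates $x_1,\dots,x_\ell$ with an *edge* $\{x_i,x_j\}$ whenever $1\le|i-j|\le b$. Its *ports* are $x_1$ and $x_\ell$. On an axis, the *length* of an edge is the distance between its endpoints.

**Lemma 2.** *If every edge of a $(b,\ell)$-wall has length at most $b$, then the wall is an interval of the axis and its ports are the two ends of this interval.*

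*Proof.* List the members of the wall in axis order as $y_1,\dots,y_\ell$. Every edge $\{y_i,y_j\}$ satisfies $|i-j|\le b$. The number of edges equals the number of index pairs with $1\le|i-j|\le b$, so every such pair is an edge. In particular, $y_i$ and $y_{i+b}$ are at distance at most $b$, and hence $y_i,\dots,y_{i+b}$ occupy consecutive positions. This holds for all $i\le\ell-b$, so the wall is an interval.

Both $x_i$ and $y_i$ have degree $\min(i-1,b)+\min(\ell-i,b)$. Since $\ell\ge b+2$, this equals $b$ only for $i\in\{1,\ell\}$. Thus $\{y_1,y_\ell\}=\{x_1,x_\ell\}$. ∎

### 6.2 Short Gaps

When gaps are short, a chain of pair ballots can be threaded through another chain, but it cannot pass a wall. The spaces between walls therefore act as bins.

**Theorem 1.** *Fix $\delta\ge1$. Given a profile consisting of a ballot $U$ and ballots of size two, it is NP-hard to distinguish the following cases.*

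1. *On some axis, $U$ is an interval and no ballot has a gap longer than $\delta$.*
2. *On every axis, some ballot has a gap longer than $\delta$.*

*Proof.* We reduce from Bin Packing. Given positive integers $a_1,\dots,a_q$, $B$, and $n$, this problem asks whether the items $1,\dots,q$ can be divided among $n$ bins so that the sizes $a_i$ in each bin sum to at most $B$. It is NP-complete even when all numbers are written in unary (Garey and Johnson, 1979, Problem SR1). We may assume $B\ge2$.

*Construction.* Put $b=\delta+1$ and $\ell=b+2$. The candidates form the following pieces.

- There are $n+1$ disjoint $(b,\ell)$-walls $W_0,\dots,W_n$. The ports of $W_j$ are $u_j$ and $v_j$.
- For each $j\in[n]$, *link* $j$ is a path with $B$ edges from $v_{j-1}$ to $u_j$. Its $B-1$ inner vertices are new candidates.
- For each item $i$, there is an *item path* on $\delta a_i$ new candidates.

Every edge of a wall, link, or item path is a ballot. The remaining ballot is
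$$U=C\setminus(W_0\cup W_n).$$
The construction takes polynomial time. A ballot of size two has no gap longer than $\delta$ exactly if its length is at most $b$.

*A packing gives case 1.* Arrange the walls and links in the order $W_0$, link 1, $W_1,\dots,$ link $n$, $W_n$. Each wall $W_j$ runs in its defining order from $u_j$ to $v_j$. The $B$ edges of link $j$ provide $B$ slots between consecutive candidates. Concatenate the item paths of bin $j$, which gives a sequence of at most $\delta B$ candidates. Insert this sequence into the slots from left to right, filling each slot with $\delta$ candidates until none remain.

Wall edges and link edges now have length at most $b$. Two consecutive members of an item path lie in the same slot or in neighboring slots, so their distance is at most $2\le b$. The axis begins with $W_0$ and ends with $W_n$, so $U$ is an interval.

*If case 2 fails, there is a packing.* Take an axis on which no ballot has a gap longer than $\delta$. By Lemma 2, each wall is an interval with its ports at the ends. The walls divide the other candidates into $n$ inner and two outer *rooms*, which may be empty. Each port borders exactly one room.

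An edge of length at most $b$ cannot pass over $\ell-1$ candidates. Hence two non-wall candidates joined by an edge lie in the same room. Likewise, a non-wall candidate joined to a port lies in the room bordered by that port.

It follows that each item path lies in a single room. It also follows that the inner vertices of link $j$ lie in a single room $R_j$, which is bordered by both $v_{j-1}$ and $u_j$. Thus $R_1,\dots,R_n$ are distinct and are precisely the inner rooms. The remaining ports $u_0$ and $v_n$ border the outer rooms, so $W_0$ and $W_n$ are the outermost walls.

Suppose an outer room contains a candidate. That candidate belongs to $U$, as do the inner vertices of link 1, and one of $W_0$ and $W_n$ lies between them. Then $U$ has a gap of length at least $\ell>\delta$, a contradiction. So every item path lies in an inner room.

Finally, link $j$ has $B$ edges of length at most $b$. The distance between $v_{j-1}$ and $u_j$ is therefore at most $bB$, and $|R_j|\le bB-1$. The link itself occupies $B-1$ of these positions, leaving at most
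$$bB-1-(B-1)=\delta B$$
for item paths. Hence the items in $R_j$ have total size at most $B$, and the rooms define a packing. ∎

**Example 2.** Let $\delta=1$, $n=2$, and $B=3$. Items of sizes 3, 2, and 1 become paths $x_1x_2x_3$, $y_1y_2$, and $z_1$. Writing $\bullet$ for inner link vertices, the axis
$$[W_0]\;\,x_1\bullet x_2\bullet x_3\;\,[W_1]\;\,y_1\bullet y_2\bullet z_1\;\,[W_2]$$
is $L_{2,1}$-consistent. Three items of size 2 have the same total size, but one of their paths would have to pass $W_1$.

We can now answer the open question.

**Corollary 1.** *The $(2,1)$-C1P problem is NP-complete. This holds even if all ballots but one have size two and each candidate appears in at most four ballots.*

*Proof.* Membership in NP is clear. Apply Theorem 1 with $\delta=1$. In case 1, every ballot has at most one gap, of length one. In case 2, no axis is $L_{2,1}$-consistent. In the construction, each candidate lies in at most three edges and possibly in $U$. ∎

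The large ballot cannot be avoided, as the following extension of the algorithms of Saxe (1980) and Chauve et al. (2009) shows. We give the proof in Appendix A.

**Proposition 2.** *Let $L$ be admissible with $\delta(L)<\infty$. For every fixed $d$, the problem $\mathrm{Axis}(L)$ is solvable in polynomial time on profiles whose ballots have size at most $d$.*

### 6.3 Long Gaps

If the gap limit is infinite, pair ballots impose no constraint. We restore their force by adding spare candidates, which use up the long gaps that a ballot is allowed. With one spare candidate fewer, a ballot can express a choice.

**Theorem 2.** *Fix $w\ge3$ and a downward closed set $K\subsetneq\mathbb N^{w-1}$ that contains every vector with a zero entry. Given a profile whose ballots all have size $w$, it is NP-complete to decide whether some axis puts every gap vector in $K$.*

*Proof.* By Dickson's lemma, the complement of $K$ has finitely many minimal vectors, so the problem is in NP. We prove hardness by a reduction from 3-SAT.

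*Constants.* Let $e(j,g,N)$ be the vector with $g$ in position $j$ and $N$ in all other positions. Call $(j,g)$ *safe* if $e(j,g,N)\in K$ for all $N$. Every pair $(j,0)$ is safe. Since $K$ is downward closed and misses some vector, no pair with sufficiently large $g$ is safe. Choose a safe pair $(j^*,\gamma)$ with $\gamma$ as large as possible. As no pair $(j,\gamma+1)$ is safe, there is $M>\gamma$ with $e(j,\gamma+1,M)\notin K$ for all $j$. We obtain two facts.

- **(K1)** A vector is in $K$ if it has a zero entry or if its entry in position $j^*$ is at most $\gamma$.
- **(K2)** A vector is not in $K$ if one entry exceeds $\gamma$ and all other entries are at least $M$.

Two candidates are *far apart* on an axis if at least $M$ candidates lie between them. All walls in this proof are $(b,\ell)$-walls with $b=\gamma+1$ and $\ell=M+2\ge b+2$.

*Construction.* Take a formula with three literals per clause. For a variable with $r\ge1$ occurrences, create a *ring* of $4(r+1)$ candidates $p_0,\dots,p_{4r+3}$, indexed cyclically. The ring has two perfect matchings consisting of neighboring pairs. The matching with the pairs $\{p_{2i},p_{2i+1}\}$ represents *true*, and the other one represents *false*.

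For $h\in[r]$, the *trigger* of the $h$th occurrence is $\{p_{4h},p_{4h+1}\}$ if the occurrence is negative, and $\{p_{4h+1},p_{4h+2}\}$ if it is positive. Thus a trigger belongs to the matching of a truth value exactly if that value makes the literal false. Different triggers are disjoint, and their members are never ring neighbors.

We make every ring candidate a port of exactly one wall.

- For a clause with triggers $\{\alpha_1,\beta_1\}$, $\{\alpha_2,\beta_2\}$, and $\{\alpha_3,\beta_3\}$, create three *clause walls*. Their pairs of ports are $(\beta_1,\alpha_2)$, $(\beta_2,\alpha_3)$, and $(\beta_3,\alpha_1)$.
- Each ring candidate that lies in no trigger is a port of its own wall, whose other port lies in no ring.

All other wall members are new candidates. We also add disjoint sets $D^-$ and $D^+$ of $w(2M+1)$ *spare* candidates each. There are two kinds of ballots.

- For each wall edge $E$, include all sets $E\cup S^-\cup S^+$ with $S^-\subseteq D^-$, $S^+\subseteq D^+$, $|S^-|=j^*-1$, and $|S^+|=w-1-j^*$.
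- For each triple $T$ of consecutive candidates in a ring, include all sets $T\cup S$ with $S\subseteq D^+$ and $|S|=w-3$.

Every ballot has size $w$. Since $w$ and $M$ are constants, the construction takes polynomial time.

*A satisfying assignment gives an axis.* In each ring, select the matching of the assigned value. Form a multigraph $H$ on the walls, with one edge for each selected pair, joining the walls that contain its two members. Each port is used at most once, so $H$ has maximum degree two. Walls other than clause walls have degree one and lie on no cycle.

An edge between clause walls must be a trigger. Hence a cycle of $H$ would consist of the three triggers of one clause, making all its literals false. So $H$ is a disjoint union of paths.

Lay out these paths one after another. Place each wall in its defining order or the reverse, so that selected pairs of ports are adjacent. Put $D^-$ at the far left and $D^+$ at the far right.

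In a ballot of the first kind, entry $j^*$ of the gap vector counts the candidates between the two members of $E$, and is at most $\gamma$. In a ballot of the second kind, the middle member of $T$ is adjacent to its partner, which also lies in $T$. So the gap vector has a zero entry. By (K1), all gap vectors are in $K$.

*An axis gives a satisfying assignment.* Suppose all gap vectors are in $K$. A given candidate fails to be far apart from at most $2M+1$ candidates, including itself. So, given fewer than $w$ candidates, each of $D^-$ and $D^+$ has a member far apart from all of them. By choosing greedily, we can extend any wall edge $E$, or any ring triple $T$, to a ballot in which each spare candidate is far apart from every other member.

Suppose more than $\gamma$ candidates lie between the members of a wall edge $E$, and extend $E$ in this way. All entries of the gap vector are then at least $M>\gamma$, except possibly the entry between the two members of $E$, which exceeds $\gamma$. This contradicts (K2). Hence all wall edges have length at most $b$, and Lemma 2 applies to every wall.

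Say that two ports *face* each other if they belong to different walls and no wall member lies between them. Each port faces at most one other port. Two ports that do not face each other have at least $\ell-2=M$ candidates between them: these include the interior of their common wall, the rest of one of their two walls, or an entire third wall.

Consequently, every ring triple contains two ports that face each other. Otherwise, its greedy extension would have all entries of the gap vector at least $M$, contrary to (K2).

Consider a ring with $2t\ge8$ candidates. It has $2t$ triples and contains at most $t$ facing pairs. A pair lies in at most two triples, and it lies in two only if its members are ring neighbors. So there are exactly $t$ facing pairs, all consisting of neighbors. They form one of the two perfect matchings, which defines a truth value.

If a clause were false under these values, all three of its triggers would be facing pairs. Then no two of its three walls would have a wall between them. This is impossible on a line, so the formula is satisfied. ∎

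Neither theorem requires clone tolerance, so together they cover all four cost functions.

**Corollary 2.** *For every $s\ge1$ and every $L\in\{\mathrm{BC}_s,\mathrm{MS}_s,\mathrm{FT}_s,\mathrm{MF}_s\}$, the problem $\mathrm{Axis}(L)$ is NP-complete.*

*Proof.* All four costs are computable in polynomial time. Under BC, MS, and FT, a pair with a gap of length $g$ costs exactly $g$, and every word with such a gap costs at least $g$. So Theorem 1 applies with $\delta=s$.

For MF, consider words of weight $w=s+2$. If two of the 1s are adjacent, flipping the other $s$ gives an interval word. Otherwise, an interval covering $i$ of the 1s also covers at least $i-1$ of the 0s. Reaching it takes at least $(s+2-i)+(i-1)=s+1$ flips. Thus the permitted gap vectors are exactly those with a zero entry, and Theorem 2 applies. ∎

### 6.4 Characterization

We now classify all tolerances that satisfy the four axioms.

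**Theorem 3.** *Let $L$ be admissible and satisfy clone tolerance. Exactly one of the following holds.*

1. *$L$ is the set of interval words or the set of all words. Then $\mathrm{Axis}(L)$ is solvable in polynomial time.*
2. *$1\le\delta(L)<\infty$. Then $\mathrm{Axis}(L)$ is NP-hard, even if all ballots but one have size two. It is solvable in polynomial time under every fixed bound on the ballot size.*
3. *$\delta(L)=\infty$ and $w(L)<\infty$. Then $\mathrm{Axis}(L)$ is NP-complete for ballots of size exactly $w(L)$. It is trivial if all ballots are smaller.*

*In particular, unless P = NP, the two tolerances in case 1 are the only tractable ones.*

*Proof.* If $\delta(L)=0$, then Lemma 1(1) and consistency with linearity show that $L$ is the set of interval words. In this case the algorithm of Booth and Lueker (1976) applies. If $w(L)=\infty$, then $L$ contains all words and every axis is consistent. Every other tolerance falls under exactly one of cases 2 and 3.

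In case 2, apply Theorem 1 with $\delta=\delta(L)$. By Lemma 1(1) and consistency with linearity, its first alternative gives an $L$-consistent axis, and its second alternative rules one out. The algorithm for bounded ballots is Proposition 2.

In case 3, put $w=w(L)$. By the definition of $w(L)$, the set $K_w$ misses some vector. By Lemma 1(2) and (3), it meets the other assumptions of Theorem 2. Ballots of size less than $w$ are permitted on every axis. ∎

None of locality, monotonicity, and clone tolerance can be dropped. Each of the following tractable tolerances fails just one of the four axioms.

- The words of the form $0^a1^b0^c$ or $1^a0^b1^c$ fail locality. This is the circular ones property, which reduces to the C1P (Tucker, 1971).
- The interval words together with all words of weight at least three fail monotonicity. Here we discard the ballots of size at least three and test the C1P.
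- The interval words together with all words of weight two fail clone tolerance. Here we discard the ballots of size two and test the C1P.

## 7 Future Work

Our classification does not cover all admissible tolerances that fail clone tolerance. A first case to consider is the $(2,1)$-C1P problem in which every ballot has at least three members. The reduction in Theorem 1 interleaves two chains of pairs, and we do not know whether hardness survives without them. One could also drop locality, where the circular ones property shows that new tractable cases appear.

Approximation is another direction. Suppose a profile has an axis on which every voter skips at most one candidate. By Corollary 1, finding such an axis is NP-hard. Can one efficiently find an axis on which every voter skips at most a constant number?

## References

- K. S. Booth and G. S. Lueker (1976). Testing for the consecutive ones property, interval graphs, and graph planarity using PQ-tree algorithms. *Journal of Computer and System Sciences* 13(3), 335–379.
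- C. Chauve, J. Maňuch, and M. Patterson (2009). On the gapped consecutive-ones property. *Electronic Notes in Discrete Mathematics* 34, 121–125.
- T. Delemazure, C. Dong, D. Peters, and M. Tydrichová (2024). Comparing ways of obtaining candidate orderings from approval ballots. arXiv:2405.04525.
- M. Dom (2009). Algorithmic aspects of the consecutive-ones property. *Bulletin of the EATCS* 98, 27–59.
- E. Elkind and M. Lackner (2015). Structure in dichotomous preferences. In *Proceedings of IJCAI*, 2019–2025.
- G. Erdélyi, M. Lackner, and A. Pfandler (2017). Computational aspects of nearly single-peaked electorates. *Journal of Artificial Intelligence Research* 58, 297–337.
- M. R. Garey, R. L. Graham, D. S. Johnson, and D. E. Knuth (1978). Complexity results for bandwidth minimization. *SIAM Journal on Applied Mathematics* 34(3), 477–495.
- M. R. Garey and D. S. Johnson (1979). *Computers and Intractability.* W. H. Freeman.
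- P. W. Goldberg, M. C. Golumbic, H. Kaplan, and R. Shamir (1995). Four strikes against physical mapping of DNA. *Journal of Computational Biology* 2(1), 139–152.
- J. Y.-T. Leung, O. Vornberger, and J. D. Witthoff (1984). On some variants of the bandwidth minimization problem. *SIAM Journal on Computing* 13(3), 650–667.
- J. Maňuch and M. Patterson (2011). The complexity of the gapped consecutive-ones property problem for matrices of bounded maximum degree. *Journal of Computational Biology* 18(9), 1243–1253.
- J. Maňuch, M. Patterson, and C. Chauve (2012). Hardness results on the gapped consecutive-ones property problem. *Discrete Applied Mathematics* 160(18), 2760–2768.
- J. B. Saxe (1980). Dynamic-programming algorithms for recognizing small-bandwidth graphs in polynomial time. *SIAM Journal on Algebraic and Discrete Methods* 1(4), 363–369.
- A. Tucker (1971). Matrix characterizations of circular-arc graphs. *Pacific Journal of Mathematics* 39(2), 535–545.

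## Appendix A: Omitted Proof of Section 6

*Proof of Proposition 2.* Assume $d\ge2$ and put $b=(d-1)(\delta(L)+1)$. Let $G$ be the graph joining two candidates whenever they share a ballot. By Lemma 1(1), every edge of $G$ has length at most $b$ on an $L$-consistent axis. We may therefore reject if some vertex has degree greater than $2b$.

Restricting a consistent axis to a component of $G$ only deletes 0s from the approval vectors of that component's ballots. Conversely, by locality, consistent axes for the components can be concatenated. So we may assume that $G$ is connected. We may also assume $m>b$, since smaller instances can be solved by brute force.

A *state* is a pair $(S,\sigma)$, where $S\subseteq C$ and $\sigma$ is a sequence of $b$ distinct members of $S$, such that no edge joins $S\setminus\sigma$ to $C\setminus S$. It represents a prefix of the axis with candidate set $S$ that ends in $\sigma$. The set $S\setminus\sigma$ is a union of components of $G-\sigma$. Each such component has a neighbor in $\sigma$, so there are at most $2b^2$ of them. Hence there are at most $m^b2^{2b^2}$ states, and we can list them in polynomial time.

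A state is *initial* if $S$ consists of the members of $\sigma$ and every ballot contained in $S$ is permitted in the order $\sigma$. A *transition* adds a candidate $c\notin S$ to $S$, appends it to $\sigma$, and drops the first entry of $\sigma$. We allow it if the result is a state and every ballot $A$ with $c\in A\subseteq S\cup\{c\}$ is permitted.

Such a ballot lies within the sequence $\sigma c$, because $c$ has no neighbor in $S\setminus\sigma$. By locality, we can test it in a fixed table of words of length at most $b+1$.

The prefixes of a consistent axis give a sequence of transitions from an initial state to a state with $S=C$. Conversely, every such sequence spells out an axis on which each ballot has been tested. So the problem reduces to reachability in a graph of polynomial size. ∎
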